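\documentclass[tbtags,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\osp{{\mathfrak{osp}}}
\def\Sph{{\mathbb S}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\Kb{{\overline{\mathbb K}}}
\def\Pol{{\mathcal P}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[$\osp(1,2)$ and the rigidity of Dunkl operators]
{$\osp(1,2)$, measures on the sphere and the rigidity of Dunkl operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The positive energy realizations of $\osp(1,2)$ that give rise to generalized Bannai-Ito algebras are classified in terms of orthogonal polynomials on the sphere. Every even measure is found to occur. When the measure is given by a matrix weight that is positive almost everywhere, the realization is shown to consist of differential-difference operators if and only if it comes from rational Cherednik algebras of finite reflection groups. No group, no bound on the order and no smoothness of the weight are assumed. A Bochner theorem characterizing Dunkl's weights in all dimensions follows.
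\end{abstract}

\maketitle

\section{Introduction}

The generalized Bannai-Ito algebra of Genest, Lapointe and Vinet \cite{GLV} has generators $C_i$, $C_{ij}$ and a central element $C_{123}$, subject to
\begin{equation}\label{eq:gbi}
\{C_{ij},C_{jk}\}=C_{ik}+\{C_j,C_{123}\}+\{C_i,C_k\},\qquad
[C_{12},C_3]+[C_{23},C_1]+[C_{13},C_2]=0,
\end{equation}
where $\{i,j,k\}=\{1,2,3\}$. When the $C_i$ are constants, this is the algebra of the Bannai-Ito polynomials \cite{TVZ}, which governs the Racah problem of $\osp(1,2)$ \cite{GVZ}. It is shown in \cite{GLV} that \eqref{eq:gbi} holds in any realization of $\osp(1,2)$ whose grade involution is a product of three suitable involutions. The Dunkl operators \cite{Du89} of type $B_3$ provide such a realization, and the $C_i$ then belong to the group algebra of the hyperoctahedral group.

Algebras of this kind have been studied in higher rank \cite{DGV} and for all finite reflection groups \cite{DOV,Os}. Their center, relations and representations are the subject of \cite{CDO,CDO2,DLOV,DLO}. The realizations examined in these works are built from Dunkl operators. Which other realizations exist, and which algebras they produce, is the first question left open in \cite{GLV}. We shall answer it in two parts.

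We first classify the realizations of positive energy (Theorem~\ref{thm:favard}). They are very numerous. Every even measure on the sphere $\Sph\subset\R^n$ has commuting ``Dunkl operators'' attached to it, and every measure on a triangle yields representations of \eqref{eq:gbi} on its orthogonal polynomials. The defining relations thus imply no symmetry of the measure beyond the involutions that were put in.

Our main result (Theorem~\ref{thm:main}) determines where the reflection groups come from. Consider a scalar or matrix weight that is positive almost everywhere. Suppose that, for $u$ in a set of positive measure, the value at $u$ of the lowering operator applied to $f$ involves only finitely many derivatives of $f$ at finitely many points. These points may be complex and may depend on $u$ in any way. We prove that they are $u$ and its mirror images under the reflections of finite Coxeter groups, and that the realization comes from rational Cherednik algebras. For a scalar weight $w$, this can be said without superalgebras (Corollary~\ref{cor:bochner}). If the operator with eigenvalue $l(l+c)$ on the orthogonal polynomials of degree $l$ is a differential-difference operator in the above sense, then
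\[
w(x)=\mathrm{const}\cdot\prod_{\alpha\in\Phi_+}|\alpha\cdot x|^{2k_\alpha}
\]
for a root system $\Phi$ and an invariant function $k$. These are the weights introduced by Dunkl in \cite{Du88}.

The closest earlier results known to us are of two kinds. Those of the first kind prescribe the shape of the operators. In the deformation theorem of Etingof and Ginzburg \cite{EG}, a finite group is given and the commutators are required to lie in its group algebra. In the work of Buchstaber, Felder and Veselov \cite{BFV}, a Dunkl-type ansatz is imposed. The observation that Dunkl's formula gives commuting operators only for Coxeter configurations is, as far as we know, due to Veselov; Step~3 in Section~\ref{sec5} is a matrix version of it. The results of the second kind extend Bochner's theorem \cite{Bo}. They concern differential operators \cite{KS,BOZ,GV,CY}, or one variable with a prescribed reflection \cite{VZ}. Here the order, the principal symbol and the group all have to be derived. The tool that makes this possible is a several-variable analog, in the mean, of Rakhmanov's theorem on recurrence coefficients (see \cite{Ra,Si} for one variable).

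The paper is organized as follows. In Section~\ref{sec2}, the framework of \cite{GLV} will be restated in terms of commuting coordinates and momenta. The realizations of positive energy will be classified in Section~\ref{sec3}. Differential-difference operators will be defined and brought to a normal form in Section~\ref{sec4}, and the main theorem will be proved in Section~\ref{sec5}. Its consequences for orthogonal polynomials and for the algebras \eqref{eq:gbi} will be drawn in Section~\ref{sec6}. A short conclusion follows. The estimate of Rakhmanov type is established in the Appendix.

\section{$\osp(1,2)$, involutions and Wigner systems}\label{sec2}

The superalgebra $\osp(1,2)$ with its grade involution $P$ is defined by
\[
[A_0,A_\pm]=\pm A_\pm,\quad \{A_+,A_-\}=2A_0,\quad P^2=1,\quad [P,A_0]=0,\quad \{P,A_\pm\}=0 .
\]
Put $B_\pm=A_\pm^2$. Following \cite{GLV}, we call \emph{supplementary involutions} commuting involutions $P_1,\dots,P_n$ with product $P$ that commute with $A_0$ and $B_\pm$ and satisfy
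\begin{equation}\label{eq:add}
\bigl[P_i,[P_j,A_\pm]\bigr]=0,\qquad i\neq j .
\end{equation}
For $I\subseteq\{1,\dots,n\}$, let $P_I=\prod_{i\in I}P_i$. It is proved in \cite{GLV} that the elements
\[
C_I=\tfrac14\bigl\{A_-,[A_+,P_I]\bigr\}-\tfrac12P_I
\]
centralize $\osp(1,2)$ and obey \eqref{eq:gbi} when $n=3$.

A \emph{Wigner system} on a complex vector space $M$ will mean a family of operators $x_1,\dots,x_n,y_1,\dots,y_n$ such that
\begin{gather}
[x_i,x_j]=[y_i,y_j]=0,\qquad S_{ij}:=[y_i,x_j]=S_{ji},\label{eq:W1}\\
[A_0,x_i]=x_i,\qquad [A_0,y_i]=-y_i,\qquad\text{where } A_0=\tfrac12\textstyle\sum_j\{x_j,y_j\}.\label{eq:W2}
\end{gather}
For $n=1$ these relations go back to Wigner \cite{Wi}; for general $n$ they underlie the abstract treatment in \cite{DOV}. With $B_+=\sum x_i^2$ and $B_-=\sum y_i^2$, they give
\begin{equation}\label{eq:W3}
[y_i,B_+]=2x_i,\qquad [B_-,x_j]=\sum_i\{y_i,S_{ij}\}=2y_j,\qquad [B_-,B_+]=4A_0 .
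\end{equation}
Write $P_{>i}=P_{i+1}\cdots P_n$.

\begin{lemma}\label{lem:JW}
The formulas
\[
A_+=\sum_i x_iP_{>i},\qquad A_-=\sum_i y_iP_{>i}
\]
identify the realizations of $\osp(1,2)$ with $n$ supplementary involutions with the Wigner systems equipped with commuting involutions $P_i$, where $P_i$ anticommutes with $x_i,y_i$ and commutes with $x_j,y_j$ for $j\ne i$. Moreover,
\begin{equation}\label{eq:Ci}
C_i=\frac12\Bigl(S_{ii}-1+\sum_{j\neq i}\sgn(j-i)\,S_{ij}P_{>i}P_{>j}\Bigr)P_i .
\end{equation}
\end{lemma}

\begin{proof}
Decompose $A_\pm=\sum_IA_\pm^I$, where $A_\pm^I$ anticommutes with $P_i$ for $i\in I$ and commutes with the other involutions. Condition \eqref{eq:add} means that $A_\pm^I=0$ for $|I|\geq2$, and $\{P,A_\pm\}=0$ then means that $A_\pm^\emptyset=0$. Set $x_i=A_+^{\{i\}}P_{>i}$ and $y_i=A_-^{\{i\}}P_{>i}$. For $i<j$, $U\in\{x_i,y_i\}$ and $V\in\{x_j,y_j\}$, one has
\[
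\{UP_{>i},VP_{>j}\}=-[U,V]P_{>i}P_{>j} .
\]
Hence $A_\pm^2$ and $\{A_+,A_-\}$ commute with all the $P_i$ exactly when \eqref{eq:W1} holds. In that case $\{A_+,A_-\}=\sum\{x_i,y_i\}$, and \eqref{eq:W2} is the decomposition of $[A_0,A_\pm]=\pm A_\pm$. The same identity, together with $[A_+,P_i]=2x_iP_{>i}P_i$, gives \eqref{eq:Ci}.
\end{proof}

\begin{remark}
Involutions can be adjoined to any Wigner system. Let $\sigma_a^{(i)}$ be the Pauli matrices in the $i$th factor of $(\C^2)^{\otimes n}$, replace $x_i,y_i$ by $x_i\otimes\sigma_1^{(i)},y_i\otimes\sigma_1^{(i)}$ and take $P_i=\sigma_3^{(i)}$. We shall therefore study all Wigner systems.
\end{remark}

Let $W\subset O(n)$ be a finite reflection group, possibly trivial. Let $\Phi$ be its system of roots of length $1$, $\Phi_+$ a positive subsystem, and $k$ a $W$-invariant function on $\Phi$. The rational Cherednik algebra $\mathsf H_k(W)$ \cite{EG} is generated by $W$ and two commuting families $x_i$ and $y_i$, each transforming as a vector under $W$, with
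\begin{equation}\label{eq:cher}
[y_i,x_j]=\delta_{ij}+2\sum_{\alpha\in\Phi_+}k_\alpha\alpha_i\alpha_js_\alpha .
\end{equation}
Its modules are Wigner systems. Write $\Pol=\C[x_1,\dots,x_n]$. For a representation $\tau$ of $W$, the standard module is $\Pol\otimes\tau$, on which the $y_i$ are the Dunkl operators
\begin{equation}\label{eq:dunkl}
y_if(x)=\partial_if(x)+\sum_{\alpha\in\Phi_+}k_\alpha\alpha_i\,\tau(s_\alpha)\frac{f(x)-f(s_\alpha x)}{\alpha\cdot x}.
\end{equation}

\section{Realizations from measures on the sphere}\label{sec3}

Suppose that $M$ has a scalar product for which $y_i$ is adjoint to $x_i$, and that $A_0$ is diagonalizable with finite-dimensional eigenspaces. Then $A_0\geq0$, and its kernel is a summand on which all $x_i,y_i$ vanish. We discard that summand and separate the eigenvalues modulo $\mathbb Z$. This reduces us to
\[
M=\bigoplus_{m\geq0}M_m,\qquad A_0=m+\gamma\ \text{ on } M_m,\qquad m+\gamma>0\ \text{ whenever } M_m\neq0 .
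\]
Such a system will be said to have \emph{positive energy}. Throughout, $\kappa=2\gamma-2$.

A \emph{Jacobi system} is an orthogonal sum $H=\bigoplus_{l\geq0}H_l$ of finite-dimensional Hilbert spaces, with commuting symmetric operators $\xi_1,\dots,\xi_n$ such that $\sum\xi_i^2=1$ and $\xi_iH_l\subseteq H_{l+1}\oplus H_{l-1}$. These are the block Jacobi matrices of the theory of orthogonal polynomials in several variables \cite{DX}. Let $N$ act on $H_l$ as $l$, and write $\xi_i=a_i+a_i^*$ with $a_iH_l\subseteq H_{l+1}$. Sorting the relations by degree, we get
\begin{equation}\label{eq:a}
[a_i,a_j]=0,\qquad \sum_ia_i^2=0,\qquad t_{ij}:=a_i^*a_j+a_ia_j^*=t_{ji},\qquad \sum_it_{ii}=1 .
\end{equation}
Given $\gamma\in\R$, let $M_m$ be a copy of $H_m\oplus H_{m-2}\oplus\cdots$, and define
\begin{equation}\label{eq:y}
x_i=\xi_i:M_m\to M_{m+1},\qquad y_i=a_i(m-N)+a_i^*(m+N+\kappa):M_m\to M_{m-1}.
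\end{equation}

\begin{theorem}\label{thm:favard}
Formulas \eqref{eq:y} define a Wigner system on $M=\bigoplus M_m$ for every Jacobi system and every real $\gamma$. On $M_m$,
\begin{equation}\label{eq:S}
A_0=m+\gamma,\qquad B_-=(m-N)(m+N+\kappa),\qquad S_{ij}=(2N+\kappa)[a_i^*,a_j]+2t_{ij}.
\end{equation}
This system has positive energy if $l+\gamma>0$ whenever $H_l\neq0$. Every system of positive energy is obtained in this way, from a Jacobi system that is unique up to unitary equivalence.
\end{theorem}

\begin{proof}
On the summand $H_l$ of $M_m$, put $p=m-l$ and $q=m+l+\kappa$. Then
\begin{align*}
y_iy_j&=p(p-2)\,a_ia_j+pq\,t_{ij}+q(q-2)\,a_i^*a_j^*,\\
y_ix_j&=p\,a_ia_j+(q+2)\,a_i^*a_j+(p+2)\,a_ia_j^*+q\,a_i^*a_j^*,\\
x_jy_i&=p\,a_ja_i+p\,a_j^*a_i+q\,a_ja_i^*+q\,a_j^*a_i^* .
\end{align*}
With \eqref{eq:a}, these give $[y_i,y_j]=0$ and \eqref{eq:S}. Since $t_{ij}=t_{ji}$ amounts to $[a_i^*,a_j]=[a_j^*,a_i]$, relations \eqref{eq:W1} and \eqref{eq:W2} hold. Multiply the scalar product of $H_l\subseteq M_m$, where $m=l+2j$, by
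\[
c_{m,l}=2^m\,j!\;\Gamma(l+j+\gamma).
\]
The identities $c_{m+1,l+1}=(q+2)c_{m,l}$ and $c_{m+1,l-1}=(p+2)c_{m,l}$ show that $y_i$ is then adjoint to $x_i$.

Conversely, let $M$ have positive energy and put $H_l=M_l\cap\ker B_-$. For $h\in H_l$, \eqref{eq:W3} gives
\[
B_-B_+^jh=4j(l+j+\gamma-1)B_+^{j-1}h .
\]
Since $B_-$ is adjoint to $B_+$, it follows that $M_m$ is the orthogonal sum of the spaces $B_+^jH_l$ with $l+2j=m$, and that $\|B_+^jh\|^2=(c_{m,l}/c_{l,l})\|h\|^2$. The $y_i$ map $H_l$ to $H_{l-1}$, and $B_-x_ih=2y_ih$. Therefore
\[
x_ih=a_ih+B_+a_i'h,\qquad a_ih\in H_{l+1},\qquad a_i'h=\frac{y_ih}{2(l+\gamma-1)}\in H_{l-1},
\]
with $a_i'h=0$ if $H_{l-1}=0$. The $x_i$ thus induce on $M/(B_+-1)M\cong\bigoplus H_l$ commuting operators $\xi_i=a_i+a_i'$ with $\sum\xi_i^2=1$. After the scalar product of $H_l$ is divided by $c_{l,l}$, we have $a_i'=a_i^*$, so this is a Jacobi system. The resulting isometry between $M$ and the model \eqref{eq:y} intertwines the $x_i$, and hence their adjoints. Applied to the model itself, the procedure returns $H$, which proves uniqueness.
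\end{proof}

Note that \eqref{eq:S} exhibits $S_{ij}$ as a symmetric operator on $H$, independent of $m$.

Jacobi systems are produced by measures. Take integers $d_1,\dots,d_r\geq0$ and a finite positive semidefinite matrix measure $\mu$ on $\Sph$ such that $\mu_{ab}(-E)=(-1)^{d_a+d_b}\mu_{ab}(E)$. Let $M_m$ be the image in $L^2(\mu)$ of the vectors $(p_1,\dots,p_r)$ with $p_a$ homogeneous of degree $m-d_a$, and put
\begin{equation}\label{eq:H}
H_l=M_l\ominus M_{l-2}.
\end{equation}
These spaces are mutually orthogonal. Multiplication by a coordinate maps $H_l$ into $M_{l+1}\ominus M_{l-3}$, so they form a Jacobi system.

\begin{corollary}\label{cor:measure}
Every system of positive energy that is finitely generated over $\Pol$ comes from such a matrix measure. Those generated over $\Pol$ by one unit vector $e\in M_0$ correspond bijectively to the pairs $(\mu,\gamma)$, where $\mu$ is an even probability measure on $\Sph$ and $\gamma>0$. They admit unitary supplementary involutions fixing $e$ if and only if $\mu$ is invariant under all sign changes.
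\end{corollary}

\begin{proof}
This is the usual proof of Favard's theorem. The $\xi_i$ extend to commuting bounded self-adjoint operators, with joint spectral measure $\mathcal E$ on $\Sph$. If $e_a\in H$ are the images of homogeneous generators of degrees $d_a$, take $\mu_{ab}=(e_a,\mathcal E(\cdot)e_b)$. The parity condition holds because $(-1)^N$ anticommutes with the $\xi_i$. When there is one generator, $\mu$ is determined by its moments. An involution $P_i$ fixing $e$ must then be the change of sign of $x_i$, and this is unitary exactly when it preserves $\mu$.
\end{proof}

\begin{remark}
Under $u\mapsto(u_1^2,\dots,u_n^2)$, the measures invariant under sign changes correspond to arbitrary measures on the simplex. Take $n=3$ and any measure with Zariski dense support on the triangle. The $C_I$ then act by self-adjoint operators on $M_m\cap\ker A_-$, a space of orthogonal polynomials of dimension $m+1$, and satisfy \eqref{eq:gbi} with $C_{123}=(-1)^m(m+\gamma-\frac12)$.
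\end{remark}

\section{Differential-difference operators}\label{sec4}

From now on $n\geq2$, and $du$ is the normalized surface measure on $\Sph$. Let $M$ be a graded submodule of rank $r$ of $F=\Pol^r$. Up to a shift of degrees, every finitely generated torsion-free graded $\Pol$-module is of this form. Let $w$ be an even measurable function on $\Sph$ whose values are almost everywhere positive definite $r\times r$ matrices, and suppose that $M\subset L^2(w\,du)$. For any real $\gamma$, formulas \eqref{eq:H} and \eqref{eq:y} make $M$ a Wigner system, in which the $x_i$ act by multiplication. We shall say that it is of \emph{Lebesgue type}. The basic example is $M=\Pol$ with an even integrable weight $w>0$. We fix a nonzero real homogeneous polynomial $\theta$ such that $\theta F\subseteq M$.

\begin{definition}\label{def:dd}
A homogeneous linear map $T:M\to F$ is \emph{finite at} $u\in\Sph$ if there is an ideal $\mathfrak a\subseteq\Pol$ of finite codimension such that $(Tf)(u)=0$ for all $f\in\mathfrak aM$. It is a \emph{differential-difference operator} if it is finite at every point of some set of positive measure.
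\end{definition}

For $M=F$, finiteness at $u$ says that $(Tf)(u)$ is a finite linear combination of derivatives of $f$, of any orders, taken at points of $\C^n$.

Let $\K=\C(x_1,\dots,x_n)$, let $\Kb$ be its algebraic closure, and let $z$ be a second set of $n$ variables. For $Q=\sum_ap_a(x)q_a(z)\in\K[z]$, put
\[
Q*T=\sum_ap_a\,T\,q_a:M\to\K^r .
\]
The set $\mathfrak a_T=\{Q: Q*T=0\}$ is an ideal of $\K[z]$.

\begin{lemma}\label{lem:rank}
If $T$ is a differential-difference operator, then $\mathfrak a_T$ has finite codimension over $\K$. If $\mathfrak a_T$ has finite codimension, then $T$ is finite at every point.
\end{lemma}

\begin{proof}
Consider the matrix whose row of index $p$, a monomial, lists the components of $T(pf)$ as $f$ runs through a homogeneous basis of $M$. Its rank over $\K$ is the codimension of $\mathfrak a_T$, and its rank at $u$ is finite exactly when $T$ is finite at $u$. If the rank is finite on a set of positive measure, it is bounded on a set of positive measure. The minors are homogeneous polynomials, so all large minors then vanish identically. The second statement holds because the rank cannot increase under specialization.
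\end{proof}

Call $\psi\in\Kb^{\,n}$ \emph{generic} if its coordinates are algebraically independent over $\C$. As $\theta$ does not vanish at generic points, the components of the maps $f\mapsto(\partial^\beta f)(\psi)$, with $\psi$ generic, are linearly independent on $M$ over $\Kb$. We may therefore compare coefficients in expressions such as \eqref{eq:normal} below.

\begin{lemma}\label{lem:normal}
Suppose that the $S_{ij}$ are differential-difference operators. Then there are finitely many generic points $\psi$ with $\psi\cdot\psi=x\cdot x$, and finitely many matrices $c_{i,\psi,\beta}$ over $\Kb$, such that
\begin{equation}\label{eq:normal}
y_if=\partial_if+\sum_{\psi,\beta}c_{i,\psi,\beta}\,(\partial^\beta f)(\psi),\qquad f\in M .
\end{equation}
\end{lemma}

\begin{proof}
The ideal $\mathfrak b=\bigcap\mathfrak a_{S_{ij}}$ has finite codimension. We claim that its zeros are generic. If a nonzero $q\in\Pol$ vanishes at one of them, then $q(z)$ is a zero divisor in $\K[z]/\mathfrak b$, hence also in the graded ring $\C[x,z]/(\mathfrak b\cap\C[x,z])$. The associated primes of a graded ring are homogeneous and are annihilators of homogeneous elements. We may thus assume that $q$ is homogeneous and that $q(z)Q\in\mathfrak b$ for a homogeneous polynomial $Q=\sum p_a(x)q_a(z)\notin\mathfrak b$.

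Put $X=Q*S_{ij}$, so that $Xq=0$. On $H$, the operator $X$ has the adjoint $X^*=\sum\bar q_aS_{ij}\bar p_a$, and $\bar qX^*=0$. Since $q\neq0$ almost everywhere on $\Sph$, we get $X^*=0$. So $X$ vanishes on $H$, and on $M$ by homogeneity. This holds for all $i,j$, contradicting $Q\notin\mathfrak b$.

Now let $T_i=y_i-\partial_i$, and let $\mathfrak m$ be the ideal generated by the $z_j-x_j$. We have $(z_j-x_j)*T_i=S_{ij}-\delta_{ij}$, and $T_i$ commutes with $x\cdot x$ by \eqref{eq:W3}. Hence $\mathfrak a_{T_i}$ contains
\[
\mathfrak c=\mathfrak m^2\mathfrak b+(z\cdot z-x\cdot x).
\]
This ideal has finite codimension and generic zeros, so $\theta(z)$ is invertible modulo $\mathfrak c$. The $\K$-linear extension of $T_i$ to $\K\otimes_\C M$ therefore factors through $(\K[z]/\mathfrak c)^r$. Over $\Kb$, a linear form on this space is a combination of derivatives at the zeros of $\mathfrak c$.
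\end{proof}

To bound the order in \eqref{eq:normal}, we use the positivity of $w$. For a linear map $\Lambda$ from $F/(x\cdot x-1)F$ to a finite-dimensional Hilbert space, let $\|\Lambda\|_m$ be its Hilbert-Schmidt norm on the vectors of degree at most $m$, taken with the scalar product of $L^2(du)$. Say that $\Lambda$ is \emph{small} if
\[
\liminf_{m\to\infty}m^{-n-1}\|\Lambda\|_m^2=0 .
\]

\begin{proposition}\label{prop:est}
In any system of Lebesgue type, the map
\[
\Lambda_u(f)=\bigl(y_i(\theta f)-\theta\,\partial_if\bigr)(u),\qquad f\in F,
\]
is small for almost every $u\in\Sph$.
\end{proposition}

The map $\Lambda_u$ vanishes on $(x\cdot x-1)F$ by \eqref{eq:W3}. The proposition does not assume that $y_i$ is a differential-difference operator. Its proof is given in the Appendix.

\begin{lemma}\label{lem:small}
A small linear form that vanishes on $\mathfrak aF$, for an ideal $\mathfrak a$ of finite codimension, is a combination of values at points of the real sphere $\Sph$.
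\end{lemma}

\begin{proof}
We may take $r=1$. For any polynomial $p$, the form $f\mapsto\Lambda(pf)$ is again small. The form $\Lambda$ is a finite sum of forms supported at points of the complex sphere. Suppose that the conclusion fails. Choosing $p$ to vanish to high order at all of these points but one, and to a suitable order at that one, we reach one of two cases.

In the first case, $\Lambda(pf)=f(z'+\mathrm iz'')$ with $z',z''$ real and $z''\neq0$. Here $z'\cdot z''=0$ and $|z'|>1$. The polynomial $(z'\cdot x/|z'|)^m$ is bounded by $1$ on $\Sph$ and takes the value $|z'|^m$ at this point, so the form is not small.

In the second case, $\Lambda(pf)=\partial_\zeta f(z')+cf(z')$, where $z'\in\Sph$ and $\zeta\neq0$ is a complex tangent vector. Let $\nu_l$ be the dimension of the space of spherical harmonics of degree $l$. By rotation invariance, the squared norm in degree at most $m$ is
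\[
\sum_{l\leq m}\Bigl(|\zeta|^2\,\frac{l(l+n-2)}{n-1}+|c|^2\Bigr)\nu_l .
\]
This is of exact order $m^{n+1}$, so again the form is not small.
\end{proof}

\begin{corollary}\label{cor:order}
In \eqref{eq:normal}, all coefficients with $\beta\neq0$ vanish. If a point $\psi$ with a nonzero coefficient is a linear function of $x$, that function is real.
\end{corollary}

\begin{proof}
The entries of the $\psi$ and of the $c_{i,\psi,\beta}$ are algebraic functions of $x$. For $u$ outside a hypersurface, \eqref{eq:normal} can be specialized at $x=u$ so that the points $\psi(u)$ remain distinct, $\theta(\psi(u))\neq0$, and nonzero coefficients remain nonzero. By Proposition~\ref{prop:est}, Lemma~\ref{lem:small} and the homogeneity of $y_i$, the map $f\mapsto\bigl((y_i-\partial_i)(\theta f)\bigr)(u)$ is a combination of values at real points for almost every $u\in\R^n$. Comparing the two expressions gives both statements.
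\end{proof}

\section{The emergence of a reflection group}\label{sec5}

We now come to the main result.

\begin{theorem}\label{thm:main}
For a Wigner system $M$ of Lebesgue type, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item The $S_{ij}$ are differential-difference operators.
\item The $y_i$ are differential-difference operators.
\item $B_-$ is a differential-difference operator.
\item The space $\K\otimes_\Pol M=\K^r$ is a direct sum of $\K$-subspaces, each of which is a module over the rational Cherednik algebra $\mathsf H_k(W)$ of some finite reflection group $W\subset O(n)$ with real $k$. The generators $x_i$ act by multiplication, and the generators $y_i$ extend the given operators on $M$.
\end{enumerate}
If $M$ carries supplementary involutions, these conditions hold if and only if $A_-$ is a differential-difference operator, and if and only if all the $C_i$ are.
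\end{theorem}

\begin{proof}
Taking a commutator with $x_j$ preserves finiteness at a point, so (iii) implies (ii) and (ii) implies (i). Assume (iv). Each element $g$ of $W$ acts on its summand as $f\mapsto f(g^{-1}x)$ followed by a rational matrix. By \eqref{eq:cher}, the operator $y_i+\sum k_\alpha\alpha_i(\alpha\cdot x)^{-1}s_\alpha$ has commutator $\delta_{ij}$ with $x_j$, so it differs from $\partial_i$ by a rational matrix. Thus (iv) implies (i), (ii) and (iii).

An involution $P_i$ is a sign change followed by a rational matrix. By Lemma~\ref{lem:rank}, multiplication by $P_i$ on either side preserves the class of differential-difference operators. By Lemma~\ref{lem:JW}, the $y_i$ are linear combinations of the $P_IA_-P_J$, and the $S_{ij}-\delta_{ij}$ are linear combinations of the $P_IC_iP_J$. That lemma also expresses $A_-$ and $C_i$ through the $y_i$ and $S_{ij}$. This proves the last statement.

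It remains to show that (i) implies (iv).

\smallskip\noindent\emph{Step 1. The points $\psi$ are mirror images of $x$.}
By Corollary~\ref{cor:order},
\[
y_if=\partial_if+\omega_if+\sum_{\psi\neq x}c_{i,\psi}f(\psi).
\]
For each $\psi\neq x$, write $v=x-\psi$. The symmetry of $S_{ij}$ gives $c_{i,\psi}v_j=c_{j,\psi}v_i$, so $c_{i,\psi}=-v_ic_\psi$ for a matrix $c_\psi$. We keep only the points with $c_\psi\neq0$. Then
\begin{equation}\label{eq:yS}
y_if=\partial_if+\omega_if-\sum_{\psi\ne x}v_i\,c_\psi f(\psi),\qquad
S_{ij}f=\delta_{ij}f+\sum_{\psi\ne x}v_iv_j\,c_\psi f(\psi).
\end{equation}
These expressions can be composed. Indeed, the $\partial_i$ extend to derivations of $\Kb$, and $x\mapsto\psi$ extends to an automorphism of $\Kb$ because $\psi$ is generic. Applying that automorphism to \eqref{eq:yS}, we see that $(y_jf)(\psi)$ equals $(\partial_jf)(\psi)$ plus a combination of values of $f$ at generic points, and that $(S_{ij}f)(\psi)$ is a combination of such values.

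Fix $\psi\neq x$. The coefficient of $(\partial_af)(\psi)$ in $y_iy_jf$ is $-(v_j\,\partial_i\psi_a+v_i\delta_{ja})c_\psi$. In $\sum_i\{y_i,S_{ij}\}f$ it is $\sum_iv_iv_j(\partial_i\psi_a+\delta_{ia})c_\psi$. Relations \eqref{eq:W1} and \eqref{eq:W3} therefore give
\[
v_j\,\partial_iv_a=v_i\,\partial_jv_a,\qquad \sum_jv_j\,\partial_jv_a=2v_a ,
\]
whence $(v\cdot v)\,\partial_iv_a=2v_iv_a$. It follows that $v\cdot v\neq0$ and that the ratios of the components of $v$ are constant. So $v$ is a multiple of a constant vector $\alpha$ with $\alpha\cdot\alpha=1$, and $\psi\cdot\psi=x\cdot x$ forces
\[
\psi=x-2(\alpha\cdot x)\alpha=s_\alpha x .
\]
The vector $\alpha$ is real by Corollary~\ref{cor:order}.

All the points are now defined over $\K$. By uniqueness, the coefficients are Galois invariant, hence rational. We can thus write
\begin{equation}\label{eq:R}
y_i=\nabla_i-\sum_\alpha\frac{\alpha_i}{\alpha\cdot x}R_\alpha,\qquad
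S_{ij}=\delta_{ij}+2\sum_\alpha\alpha_i\alpha_jR_\alpha,
\end{equation}
where $\nabla_i=\partial_i+\omega_i$ and $R_\alpha f(x)=\rho_\alpha(x)f(s_\alpha x)$, with $\rho_\alpha$ a rational matrix homogeneous of degree $0$. Here $\alpha$ runs over the unit vectors modulo sign, and only finitely many $R_\alpha$ are nonzero. These formulas extend the $y_i$ to $\K^r$. Relations \eqref{eq:W1} and \eqref{eq:W2} persist there, and hold separately for the terms attached to each $g\in O(n)$.

\smallskip\noindent\emph{Step 2. The $R_\alpha$ intertwine $\nabla$.}
For $\zeta\in\R^n$, put $\nabla_\zeta=\sum\zeta_i\nabla_i$ and $y_\zeta=\sum\zeta_iy_i$. If $\zeta\perp\alpha$, the term of $[y_\zeta,y_\alpha]=0$ attached to $s_\alpha$ gives $[\nabla_\zeta,R_\alpha]=0$. Since $R_\alpha$ anticommutes with $\alpha\cdot x$, we have $A_0=\sum x_i\nabla_i+n/2$. The term of $[A_0,y_\alpha]=-y_\alpha$ attached to $s_\alpha$ then shows that $R_\alpha$ commutes with $\sum x_i\nabla_i$. Subtracting the directions orthogonal to $\alpha$, we find that it commutes with $(\alpha\cdot x)\nabla_\alpha$, and so anticommutes with $\nabla_\alpha$. Altogether,
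\begin{equation}\label{eq:hor}
R_\alpha\nabla_\zeta=\nabla_{s_\alpha\zeta}R_\alpha,\qquad \zeta\in\R^n .
\end{equation}

We shall use the following form of the Wronskian argument. Fix $g\in O(n)$, and let $X_1,\dots,X_t$ satisfy $X_a\nabla_\zeta=\nabla_{g\zeta}X_a$ for all $\zeta$. If they are linearly independent over $\C$, they are so over $\K$. For if $\sum\varphi_aX_a=0$ is a shortest relation, normalized so that one coefficient is $1$, then $\sum(\partial_i\varphi_a)X_a=0$ is shorter, and all $\varphi_a$ must be constant.

\smallskip\noindent\emph{Step 3. The conjugation relations.}
Let $g\neq1$ be a product of two reflections. Since $\alpha\wedge\beta=\alpha\wedge s_\alpha\beta$, the terms of the relations $[y_i,y_j]=0$ attached to $g$ read
\[
\sum_{s_\alpha s_\beta=g}d\log(\alpha\cdot x)\wedge d\log(s_\alpha\beta\cdot x)\;R_\alpha R_\beta=0 .
\]
By Step 2, the operators $R_\alpha R_\beta$ may be treated as constants in this identity. All the vectors that occur lie in the plane rotated by $g$. On the hyperplane $\alpha\cdot x=0$, the other linear forms from that plane therefore have the same nonzero logarithmic differential. Only the pairs $(\alpha,\beta)$ and $(\beta,s_\beta\alpha)$ contribute a pole along this hyperplane, and they do so with opposite signs. Taking the residue, we obtain
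\begin{equation}\label{eq:rack}
R_\alpha R_\beta=R_\beta R_{s_\beta\alpha}\qquad\text{for all }\alpha,\beta .
\end{equation}
Applying \eqref{eq:rack} twice shows that $R_\beta^2$ commutes with every $R_\alpha$. It is $\K$-linear and commutes with $\nabla$ by \eqref{eq:hor}. Its powers are dependent over $\K$, so by Step 2 it satisfies a polynomial equation with constant coefficients.

\smallskip\noindent\emph{Step 4. Positivity.}
Fix $\alpha$. Let $Q(x,z)=\prod_g(z-gx)\cdot(z-gx)$, where $g$ runs over the identity and the reflections $s_\beta\neq s_\alpha$ with $R_\beta\ne0$. This polynomial is real and symmetric under $x\leftrightarrow z$. The operator
\[
Q*\sum_{i,j}\alpha_i\alpha_jS_{ij}=2Q(x,s_\alpha x)R_\alpha
\]
is therefore symmetric on $H$, and the factor $Q(x,s_\alpha x)$ is real, nonzero and invariant under $s_\alpha$. Testing on $\theta F$, and using that a measure on $\Sph$ is determined by its moments, we get
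\begin{equation}\label{eq:w}
w(u)\rho_\alpha(u)=\rho_\alpha(s_\alpha u)^*\,w(s_\alpha u)\qquad\text{for almost all }u\in\Sph .
\end{equation}
Now $R_\alpha^2$ is multiplication by
\[
\rho_\alpha(u)\rho_\alpha(s_\alpha u)=w(u)^{-1}\rho_\alpha(s_\alpha u)^*w(s_\alpha u)\rho_\alpha(s_\alpha u).
\]
For almost every $u$, this matrix is diagonalizable, has nonnegative eigenvalues, and has the same kernel as $\rho_\alpha(s_\alpha u)$. With Step 3, we conclude that $R_\alpha^2$ is diagonalizable on $\K^r$ with nonnegative constant eigenvalues, and that $\ker R_\alpha^2=\ker R_\alpha$.

\smallskip\noindent\emph{Step 5. The group.}
Decompose $\K^r$ into the joint eigenspaces of the $R_\alpha^2$. They are $\K$-subspaces, stable under $\nabla$ and all the $R_\alpha$. On one of them, write $R_\alpha^2=k_\alpha^2$ with $k_\alpha\geq0$, and let $\Phi$ be the finite set of unit vectors with $k_\alpha>0$. On this subspace $R_\alpha=0$ for $\alpha\notin\Phi$.

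If $\beta\in\Phi$, then $R_{s_\beta\alpha}=R_\beta^{-1}R_\alpha R_\beta$ by \eqref{eq:rack}, so $k_{s_\beta\alpha}=k_\alpha$. Thus $\Phi$ is a root system, its reflections generate a finite group $W$, and $k$ is $W$-invariant. The involutions $\hat s_\alpha=R_\alpha/k_\alpha$ satisfy $\hat s_\beta\hat s_\alpha\hat s_\beta=\hat s_{s_\beta\alpha}$. These relations imply the braid relations, so $s_\alpha\mapsto\hat s_\alpha$ is a representation of $W$. By \eqref{eq:hor} and \eqref{eq:rack}, the $x_i$ and the $y_i$ transform as vectors under it. Finally, the second formula of \eqref{eq:R} is \eqref{eq:cher}.
\end{proof}

\section{A Bochner theorem and the generalized Bannai-Ito algebras}\label{sec6}

When $M$ consists of all polynomial vectors, the conclusion becomes explicit.

\begin{corollary}\label{cor:standard}
If $M=\Pol^r$ and the conditions of Theorem~\ref{thm:main} hold, then $M$ is a direct sum of standard modules, and the $y_i$ are the Dunkl operators \eqref{eq:dunkl}.
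\end{corollary}

\begin{proof}
Let $Q(x,z)$ be any polynomial that vanishes on the graphs $z=s_\beta x$ for $\beta\neq\pm\alpha$ with $R_\beta\neq0$. Then
\[
Q*\sum_{i,j}\alpha_i\alpha_j(S_{ij}-\delta_{ij})=2Q(x,s_\alpha x)R_\alpha
\]
preserves $\Pol^r$, so $Q(x,s_\alpha x)\rho_\alpha(x)$ is polynomial. Hence $\rho_\alpha$ is regular outside the subspaces $s_\alpha x=s_\beta x$, which have codimension $2$. It is therefore a polynomial, and it is constant because it has degree $0$. The decomposition of Step 5 thus comes from one of $\C^r$, and $\rho_\alpha=k_\alpha\tau(s_\alpha)$ on each summand. Since $y_i$ annihilates the constant vectors, $\omega_i=\sum_\alpha\alpha_i\rho_\alpha/(\alpha\cdot x)$, and \eqref{eq:R} becomes \eqref{eq:dunkl}.
\end{proof}

\begin{corollary}\label{cor:bochner}
Let $w$ be an even integrable function on $\Sph$ that is positive almost everywhere, and let $c\in\R$. Let $L$ be the operator on polynomial functions on $\Sph$ that acts as $l(l+c)$ on the space $H_l$ of orthogonal polynomials of degree $l$. Suppose that, for each $u$ in a set of positive measure, $(Lf)(u)$ is a finite linear combination of derivatives of $f$ at points of the complex sphere. Then there are a root system $\Phi$ and a real invariant function $k$ such that, almost everywhere,
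\[
w=\mathrm{const}\cdot w_k,\qquad w_k(x)=\prod_{\alpha\in\Phi_+}|\alpha\cdot x|^{2k_\alpha}.
\]
Moreover $c=n-2+2\sum_{\alpha\in\Phi_+}k_\alpha$, and $-L$ is the spherical part of the Dunkl Laplacian.
\end{corollary}

For $k\geq0$, the converse is Dunkl's theorem \cite{Du88,DX}.

\begin{proof}
Take $M=\Pol$ and $\kappa=c$, and let $E$ be the Euler operator. By \eqref{eq:S}, $B_-f=E(E+c)f-Lf$ on $\Sph$, so $B_-$ is a differential-difference operator. By Corollary~\ref{cor:standard}, the $y_i$ are the scalar Dunkl operators of a root system $\Phi$, once the signs $\tau(s_\alpha)$ are absorbed into $k$. Evaluating $A_0$ on the constant $1$ gives the value of $c$. By \eqref{eq:w}, the weight is $W$-invariant.

The operator $J=x_iy_j-x_jy_i$ commutes with $B_\pm$. It preserves each $H_l$, as one checks from the formula for $x_jy_i$ in the proof of Theorem~\ref{thm:favard}, and it annihilates $H_0$. Hence $\int(Jf)\,w\,du=0$ for all polynomials $f$. By $C^1$ approximation on the closed unit ball, this holds for all smooth $f$. If $f$ vanishes near the mirrors, the invariance of $w$ turns the identity into
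\[
\int_\Sph(x_i\partial_j-x_j\partial_i)(fw_k)\,\frac{w}{w_k}\,du=0 .
\]
So $w/w_k$ is constant on each chamber. The constants agree because $W$ permutes the chambers transitively.
\end{proof}

We now return to the situation of \cite{GLV}.

\begin{corollary}\label{cor:BI}
Let $n=3$ and $M=\Pol$. Let $w$ be integrable, positive almost everywhere and invariant under the sign changes $P_i$. Suppose that $C_1,C_2,C_3$ are differential-difference operators. Then the realization is that of the Dunkl operators of a root system $\Phi$ stable under the $P_i$, and
\begin{equation}\label{eq:CW}
C_i=\sum_{\alpha\in\Phi_+}k_\alpha\,\alpha_i\,s_\alpha\Bigl(\alpha_i+\sum_{j\neq i}\sgn(j-i)\,\alpha_jP_{>i}P_{>j}\Bigr)P_i .
\end{equation}
The system $\Phi$ is empty or of type $I_2(m)$, $I_2(m)\times A_1$ $(m\geq1)$, $A_3$, $B_3$ or $H_3$, and all these types occur.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{cor:standard}, keeping only the roots with $k_\alpha\ne0$. Since the $y_i$ transform as a vector under the $P_i$, both $\Phi$ and $k$ are stable under sign changes. Formula \eqref{eq:CW} follows from \eqref{eq:Ci} and \eqref{eq:cher}. The list is that of the root systems of rank at most $3$.

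Each of them has a position that is stable under sign changes. Place $I_2(m)$ in the plane $x_3=0$, with a root along the first axis. Take $A_3=D_3$ and $B_3$ in their usual coordinates. For $H_3$, take the cyclic permutations of $(\pm1,0,0)$ and of $\frac12(\pm\phi,\pm1,\pm\phi^{-1})$, where $\phi$ is the golden ratio.
\end{proof}

The Bannai-Ito algebra corresponds to the three coordinate mirrors, and the hyperoctahedral extension of \cite{GLV} to $B_3$. The algebras of the other types are versions of the Dirac-Dunkl symmetry algebras of \cite{DOV}. What Corollary~\ref{cor:BI} adds is that the list is complete.

\begin{remark}\label{rem:arc}
Theorem~\ref{thm:main} fails if $w$ may vanish on an open set. Let $a,b>0$ with $a^2+b^2=1$. On $M=\C[t_1,t_2]\otimes\C^2$, take
\[
x_1=at_1,\quad x_2=b\sigma_1t_1+\sigma_2t_2,\qquad y_1=a\partial_{t_1},\quad y_2=b\sigma_1\partial_{t_1}+\sigma_2\partial_{t_2}.
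\]
This is a Wigner system of positive energy, and $M$ is free of rank $2$ over $\C[x_1,x_2]$. The $y_i$ are differential-difference operators, since $\mathfrak a_{y_i}$ contains $(z_1-x_1,\,z_2^2-x_2^2)^2$. The weight is supported on the arcs $|u_1|\leq a$. However,
\[
S_{22}=1+b^2+2b\,\sigma_1\sigma_2(t_2\partial_{t_1}-t_1\partial_{t_2})
\]
has infinitely many eigenvalues, which is incompatible with \eqref{eq:cher}.
\end{remark}

\section{Conclusion}

The realizations of $\osp(1,2)$ behind the generalized Bannai-Ito algebras have been classified under the assumption of positive energy. They are as plentiful as the measures on the sphere, and their special functions are the corresponding orthogonal polynomials. Among the realizations of Lebesgue type, a finiteness condition on the lowering operator suffices to produce a Coxeter group and to recover Dunkl's operators and weights.

Two questions lie beyond what has been proved. The first is to classify the differential-difference realizations whose measure lives on a proper subset of the sphere; Remark~\ref{rem:arc} shows that there are new ones. The second concerns Corollary~\ref{cor:bochner}, where the eigenvalues are those dictated by the Casimir element. Allowing arbitrary eigenvalues would lead to a problem of Krall type on the sphere, for which Proposition~\ref{prop:est} should be a useful starting point.

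\appendix

\section{}

We prove Proposition~\ref{prop:est}. Put $h=w^{1/2}$, and identify $L^2(w\,du)$ with $\mathcal H=L^2(du)\otimes\C^r$ through $f\mapsto hf$. The matrix $G=h\theta$ is square integrable and invertible almost everywhere. The space $GF$ is dense in $\mathcal H$: if $f$ is orthogonal to it, then the integrable function $G^*f$ has vanishing moments.

Two Jacobi systems now act in $\mathcal H$, with the same $\xi_i$. One is that of $(M,w)$, with operators $N$ and $a_i$. The other is that of the ordinary spherical harmonics, whose operators carry the superscript $0$. For it, \eqref{eq:y} with $\kappa^0=n-2$ is the classical formula for $\partial_i$. Set $\eta_i=a_i-a_i^*$. By \eqref{eq:a} and \eqref{eq:y},
\begin{equation}\label{eq:A1}
\|a_i\|\leq1,\qquad \sum_i\eta_i^*\eta_i=1,\qquad y_i=m\xi_i-\eta_iN+\kappa a_i^*\ \text{ on }M_m .
\end{equation}
Let $\Pi_m$ and $\Pi_m^0$ be the projections onto $N\leq m$ and $N^0\leq m$, and let $D_m$ and $D_m^0$ be their ranks. Since $\theta F\subseteq M\subseteq F$, both ranks are asymptotic to the same positive multiple of $m^{n-1}$.

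Denote the Hilbert-Schmidt norm by $\|\cdot\|_2$. For operators depending on $m$, write $X\approx Y$ if $\|X-Y\|_2^2=o(m^{n-1})$. The reproducing kernel of $\Pi_m^0$ is constant on the diagonal, so for every square integrable matrix function $U$,
\begin{equation}\label{eq:A2}
\|U\Pi_m^0\|_2^2=\frac{D_m^0}{r}\int_\Sph\operatorname{tr}U^*U\,du .
\end{equation}

\smallskip\noindent\emph{Comparison of the filtrations.}
Let $\varepsilon>0$. By density, there is a polynomial matrix $q$ with columns in $M$, of degree $d$ say, such that $\int\operatorname{tr}(1-hq)^*(1-hq)\,du<\varepsilon$. The range of $hq\,\Pi_{m-d}^0$ lies in that of $\Pi_m$. Hence
\[
\|(1-\Pi_m)\Pi^0_{m-d}\|_2^2\leq\|(1-hq)\Pi^0_{m-d}\|_2^2\leq\varepsilon D_m^0 .
\]
As $\varepsilon$ is arbitrary and $\Pi^0_{m-d}\approx\Pi^0_m$, we get $(1-\Pi_m)\Pi_m^0\approx0$. The identity
\[
\|\Pi_m-\Pi_m^0\|_2^2=D_m-D_m^0+2\|(1-\Pi_m)\Pi_m^0\|_2^2
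\]
then gives $\Pi_m\approx\Pi_m^0$. By uniform approximation with step functions,
\begin{equation}\label{eq:A3}
\varphi(N/m)\approx\varphi(N^0/m)
\end{equation}
for every continuous function $\varphi$ with compact support in $[0,\infty)$.

\smallskip\noindent\emph{Comparison of the recurrence coefficients.}
Fix a real $\chi\in C_c^\infty(\R)$ with $\chi(t)=t$ on $[0,2]$, and put
\[
Z_i=\eta_i\,\chi(N/m),\qquad Z_i^0=\eta_i^0\,\chi(N^0/m).
\]
These operators are uniformly bounded and have rank $O(m^{n-1})$. Since $S^0_{ij}=\delta_{ij}$, formula \eqref{eq:S} shows that $[\xi_j,\eta_i^0]=2[a_i^{0*},a_j^0]$ has norm $O(1/l)$ on $H_l^0$ for $l\ge1$. As $\chi$ is Lipschitz and $\chi(0)=0$, it follows that
\begin{equation}\label{eq:A4}
\bigl\|[Z_i^0,\xi_j]\bigr\|=O(1/m).
\end{equation}
Let $\varphi(t)=-\int_t^\infty\chi$. Because $a_i$ raises $N$ by one, Taylor's formula gives
\[
Z_i\approx m\,[\varphi(N/m),\xi_i],\qquad Z_i^0\approx m\,[\varphi(N^0/m),\xi_i].
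\]
Moving the commutator to the other side of the Hilbert-Schmidt scalar product, we find
\[
\langle Z_i^0,Z_i-Z_i^0\rangle=\bigl\langle m[Z_i^0,\xi_i],\ \varphi(N/m)-\varphi(N^0/m)\bigr\rangle+o(m^{n-1})=o(m^{n-1}),
\]
by \eqref{eq:A3} and \eqref{eq:A4}. On the other hand, \eqref{eq:A1} and \eqref{eq:A3} give
\[
\sum_i\|Z_i\|_2^2=\|\chi(N/m)\|_2^2=\|\chi(N^0/m)\|_2^2+o(m^{n-1})=\sum_i\|Z_i^0\|_2^2+o(m^{n-1}).
\]
Expanding $\sum_i\|Z_i-Z_i^0\|_2^2$ and using these two facts, we obtain
\begin{equation}\label{eq:A5}
Z_i\approx Z_i^0 .
\end{equation}

\smallskip\noindent\emph{End of the proof.}
We claim that
\begin{equation}\label{eq:A6}
Z_iU\Pi_m^0\approx UZ_i^0\Pi_m^0
\end{equation}
for every square integrable matrix function $U$. For polynomial $U$, this follows from \eqref{eq:A5} and \eqref{eq:A4}, since $Z_i^0$ commutes with constant matrices. Next, $Z_i^0\Pi_m^0=\Pi^0_{m+1}Z_i^0\Pi_m^0$. So by \eqref{eq:A2}, both sides of \eqref{eq:A6} have Hilbert-Schmidt norm at most a constant times $m^{(n-1)/2}\|U\|_{L^2}$. The claim follows by density.

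Let $e=\deg\theta$. For $f\in F$, \eqref{eq:A1} gives on $\Sph$
\[
h\bigl(y_i(\theta f)-\theta\,\partial_if\bigr)=-\bigl(\eta_iNG-G\eta_i^0N^0\bigr)f+\bigl(e\,\xi_iG+\kappa\,a_i^*G-\kappa^0Ga_i^{0*}\bigr)f .
\]
Restrict both operators on the right to the range of $\Pi_m^0$. The second has squared Hilbert-Schmidt norm $O(m^{n-1})$ by \eqref{eq:A2}. For $m\geq e$, the range of $G\Pi_m^0$ lies in that of $\Pi_{2m}$, so the first equals $-m(Z_iG-GZ_i^0)\Pi_m^0$. Its squared norm is $o(m^{n+1})$ by \eqref{eq:A6}. Therefore
\[
\int_\Sph\|h(u)\Lambda_u\|_m^2\,du=o(m^{n+1}).
\]
By Fatou's lemma, $h(u)\Lambda_u$ is small for almost every $u$. Since $h(u)$ is invertible almost everywhere, the same is true of $\Lambda_u$. \qed

\end{document}
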